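# A short proof of Hetz's theorem on good unipotent classes of E₈(q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetz proved that, with at most three exceptions in each characteristic, every unipotent class of E₈ contains exactly one good class of E₈(q). His proof evaluates a character sum by computer for each class. We give a proof that evaluates no character sum and treats all characteristics together. It also recovers his determination of the roots of unity in the values of unipotent characters.

## 1. Introduction

Let $G$ be simple of type $E_8$ over $\overline{\mathbb F}_p$, with Frobenius map $F$ and $G^F=E_8(q)$. Fix an $F$-stable Borel subgroup $B=TU$ with $F$-stable maximal torus $T$. Then $F(t)=t^q$ on $T$. Let $W$ be the Weyl group and $\ell$ its length function. Write $C_H(g)$ for centralisers, $C(g)=C_G(g)$, and $A(g)=\pi_0C(g)$. Unipotent classes are named as in [Mi, Sp], and classes of $W$ as in [Ca].

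Lusztig [L1; L2, 4.8] defined a surjection $\Phi$ from conjugacy classes of $W$ to unipotent classes of $G$ with the following property.

> **(∗)** If $w$ has minimal length in its class, then $\Phi(w)$ meets $BwB$ and lies in the closure of every unipotent class that meets $BwB$.

Fix a unipotent class $\mathcal O$, and let $w$ have minimal length subject to $\Phi(w)=\mathcal O$. Following Hetz, call $u\in\mathcal O^F$ **good** if $F$ acts trivially on $A(u)$ and $u$ is $G^F$-conjugate to an element of $B^FwB^F$.

**Theorem 1** (Hetz [H, Theorem 2.3]). *Suppose that $\mathcal O$ is not one of the following:*

- *$E_7(a_1)+A_1$ or $D_6(a_1)+A_1$, with $p\neq2$;*
- *$D_8(a_3)$, with $q\equiv-1\pmod 3$.*

*Then $\mathcal O^F$ contains exactly one good $G^F$-class.*

The theory of Lusztig and Shoji gives the values of unipotent characters on $\mathcal O^F$ up to roots of unity $\theta_\chi$, one for each $\chi\in\operatorname{Irr}A(u)$; see (D) below. In [H] these are written $\delta$, $\zeta\gamma$ or $\xi$.

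**Theorem 2** (Hetz [H, Proposition 3.10(a)]). *If $\mathcal O$ is as in Theorem 1 and $u$ is good, then every $\theta_\chi$ equals $1$.*

**Previous work.** The only proof of Theorem 1 that I know is in [H, §§4–6]. It has sixteen cases, according to $p$ and $A(u)$. For each class it computes a point count with CHEVIE and solves the resulting inequalities. The computation needs the character table of the Hecke algebra, the Fourier matrices, the explicit generalised Springer correspondence and the output of Lusztig's algorithm.

Hetz points to [L1, 5.2] and [L2, 4.2] for a partial conceptual explanation. Related results on Green functions and split elements, also obtained case by case, are due to Beynon–Spaltenstein [BS], Geck [Ge], Lübeck [Lü] and Lübeck–Shoji [LS].

**What is new.** The statements are Hetz's, and the contribution is the proof. Consider
$$Y_u=\{hB\in G/B: h^{-1}uh\in BwB\}$$
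and its set $X$ of irreducible components. We prove two facts.

1. Stabilisers in $A(u)$ of points of $X$ are subquotients of $\pi_0(T^w)$.
2. The map $F$ preserves every $A(u)$-orbit on $X\times X$.

The second fact is the main new step. It comes from the mean square of the point count, in which the unknown roots of unity cancel. When $T^w$ is connected, Theorem 1 follows in a few lines. Apart from one class with $A(u)=1$, the group $T^w$ is disconnected only for the classes named in the theorem.

No entry of the four sets of data listed above enters our proof of Theorem 1. Nor do we use the homogeneity theorem [L2, 0.2], which is proved by computer in exceptional types. We do take as given Lusztig's construction and tabulation of $\Phi$, on which the statement rests. The separate results of [H] on ${}^2E_6$ and on explicit representatives are not treated here.

## 2. Quoted results and notation

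For a set $J$ of simple reflections, let $L_J$ be the standard Levi subgroup. An element of $W_J$ is *elliptic* if it fixes no nonzero vector in the span of the roots of $J$. An element of minimal length in its $W$-class is elliptic in $W_J$, where $J$ is its support [GP, §3.1].

**(A) Lusztig's map** [L1, 4.4, 4.5]. Let $y\in W_J$ be elliptic and of minimal length in its $W_J$-class. There is a unipotent class $\Phi_J(y)$ of $L_J$, contained in $\Phi(y)$, whose elements $v$ satisfy
$$\dim C_{L_J}(v)-\dim Z(L_J)=\ell(y).$$
Every distinguished unipotent class of $L_J$ arises in this way. The map $\Phi$ is tabulated for every $p$ in [L3, 2.6].

**(B) Braids** [GM; see also HN]. Every class of $W$ contains an element $y$ of minimal length whose lift to the braid monoid satisfies
$$\mathbf y^m=\mathbf w_{J_1}^2\cdots\mathbf w_{J_r}^2,\qquad J_1\supseteq\dots\supseteq J_r,$$
for some $m\geq1$. Here $w_J$ is the longest element of $W_J$. Necessarily $J_1$ is the support of $y$.

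**(C) Rational classes** [Mi, Sp]. The class $\mathcal O$ is $F$-stable, and $F$ acts trivially on $A(u)$ for some $u\in\mathcal O^F$. We have $A(u)\cong\mathfrak S_3$ for $D_8(a_3)$ when $p\neq3$, and $A(u)=1$ for $A_7$ when $p=3$.

We recall how twisting works. For $u\in\mathcal O^F$ and $a\in A(u)$, choose $h$ such that $h^{-1}F(h)\in C(u)$ represents $a$, and put $u_a=huh^{-1}$. Every $G^F$-class in $\mathcal O^F$ contains some $u_a$. Replacing $u$ by $u_a$ replaces the action of $F$ on $X$ and on $A(u)$ by that of $aF$, where $a$ acts on $A(u)$ by conjugation. Write $u_{a,n}$ for the twist of $u$ by $a$ with respect to $F^n$.

**(D) The form of character values** (Lusztig, Shoji). Suppose that $F$ acts trivially on $A=A(u)$. Let $R_i^{(n)}$, $i\in I$, be the unipotent almost characters of $G^{F^n}$, regarded as complex valued. There are polynomials $P_{i,\chi}$ independent of $n$, and roots of unity $\theta_\chi(n)$ independent of $i$, such that
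$$R_i^{(n)}(u_{a,n})=\sum_{\chi\in\operatorname{Irr}A}P_{i,\chi}(q^{n/2})\,\theta_\chi(n)\,\chi(a).$$
If $i$ corresponds to $(\mathcal O,\chi)$ under the generalised Springer correspondence, the right side is a fixed power of $q^{n/2}$ times $\theta_\chi(n)\chi(a)$. Also $\theta_1(n)=1$. We put $\theta_\chi=\theta_\chi(1)$.

Statement (D) combines three results:

- Almost characters are characteristic functions of character sheaves, up to roots of unity [Sh, L7].
- These roots of unity are constant on each generalised Springer series [L6, 3.5; H0, 3.4.23].
- The characteristic functions on unipotent elements are described by [L5, §24].

Hetz starts from the same results. They leave the $\theta_\chi$ with $\chi\ne1$ undetermined.

**The point count.** By Lang's theorem, $u\in\mathcal O^F$ is $G^F$-conjugate into $B^FwB^F$ if and only if $Y_u^F\neq\varnothing$. By [L1, 1.2] and [L8, 4.23],
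$$|Y_u^F|=\sum_{\phi\in\operatorname{Irr}W}\phi_q(T_w)\,\rho_\phi(u),\qquad \rho_\phi=\sum_{i\in I}\{i_\phi,i\}R_i. \tag{1}$$
Here the $\rho_\phi$ are the unipotent principal series characters. The Hecke character values $\phi_q(T_w)$ are polynomials in $q^{1/2}$, and the Fourier coefficients $\{i_\phi,i\}$ do not depend on $q$. So for $u$ as in (D) there are polynomials $f_\chi$, independent of $n$, with
$$N_n(a):=|Y_{u_{a,n}}^{F^n}|=\sum_{\chi\in\operatorname{Irr}A}f_\chi(q^{n/2})\,\theta_\chi(n)\,\chi(a). \tag{2}$$
Hetz computes the $f_\chi$. We use only their existence.

The values $\phi_q(T_w)$ are the same for all elements of minimal length in a class [GP, 8.2.6]. By (1), we may therefore assume that $w$ is as in (B). From now on $J$ is the support of $w$, and
$$L=L_J,\qquad B_L=B\cap L,\qquad S=Z(L)^\circ=(T^w)^\circ .$$

## 3. The components of $Y_u$

**Lemma 1.** *Every $v\in\mathcal O\cap L$ satisfies $\dim C_L(v)=\dim S+\ell(w)$. Among the elements of $W$ that map to $\mathcal O$, the element $w$ has a fixed space of largest dimension.*

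*Proof.* First take $v\in\Phi_J(w)$. Choose a maximal torus $S'\supseteq S$ of $C(v)$. Then $v$ is distinguished in the Levi subgroup $M=C_G(S')\subseteq L$, and $Z(M)^\circ=S'$. By (A), there is $y\in W$ with $\Phi(y)=\mathcal O$ and
$$\ell(y)=\dim C_M(v)-\dim S'\leq\ell(w)-(\dim S'-\dim S).$$
Minimality of $\ell(w)$ gives $S'=S$.

So, for every $v\in\mathcal O$, the maximal tori of $C(v)$ have dimension $\dim S$, and their centralisers in $C(v)$ have dimension $\dim S+\ell(w)$. If $v\in\mathcal O\cap L$, then $S$ is such a torus. This proves the first claim.

Finally, suppose $y$ is elliptic in $W_{J'}$ and $\Phi(y)=\mathcal O$. Then $\mathcal O$ meets $L_{J'}$, so $\dim Z(L_{J'})\leq\dim S$. ∎

The next proof adapts Lusztig's argument in [L1, §5]; compare [HL].

**Lemma 2.** *Let $g\in B_LwB_L$. The projection $B_L\to T$ embeds $C_{B_L}(g)$ in $T^w$. The variety $Y_g^L=\{hB_L\in L/B_L:h^{-1}gh\in B_LwB_L\}$ has dimension $\ell(w)$.*

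*Proof.* Put $B_j=g^jB_Lg^{-j}$ and $\mathfrak b_j=\operatorname{Lie}B_j$. Call a Borel subgroup of $L$ *enclosed* if it contains $\bigcap_jB_j$ and its Lie algebra lies in $\sum_j\mathfrak b_j$.

Suppose $B'$ lies on a minimal gallery from $B''$ to $B'''$. The three groups share a maximal torus, and $B'\supseteq B''\cap B'''$. Taking negatives of roots, we see that every root of $B'$ is a root of $B''$ or of $B'''$. So $B'$ is enclosed if $B''$ and $B'''$ are.

Consecutive $B_j$ are in relative position $w$. Joining them by minimal galleries gives a gallery of enclosed Borel subgroups from $B_0$ to $B_m$, of type $\mathbf w^m$. A braid move replaces a minimal subgallery by another with the same ends, so all members remain enclosed. By (B), braid moves make the type begin with $\mathbf w_J$. Hence some Borel subgroup opposite to $B_0$ is enclosed. It follows that
$$\bigcap_jB_j\ \text{ lies in a torus},\qquad \sum_j\mathfrak b_j=\mathfrak l:=\operatorname{Lie}L .$$

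The group $C_{B_L}(g)$ lies in every $B_j$, so it meets $U$ trivially and embeds in $T$. Write $g\in U\dot wU$ with $\dot w\in N_G(T)$. If $b\in C_{B_L}(g)$ projects to $t$, then $g=bgb^{-1}\in Ut\dot wt^{-1}U$. Uniqueness in the Bruhat decomposition gives $t\in T^w$.

All the $\mathfrak b_j$ have the same image modulo $(\operatorname{Ad}g-1)\mathfrak l$. Therefore
$$\mathfrak b_0+(\operatorname{Ad}g-1)\mathfrak l=\mathfrak l .$$
So the map $h\mapsto h^{-1}gh$ is transversal to $B_LwB_L$ at $h=1$, and $Y_g^L$ has dimension $\ell(w)$ at the base point. Conjugating $g$ moves any other point of $Y^L_g$ to the base point. ∎

**Lemma 3.** *Let $u\in\mathcal O^F$ and $A=A(u)$. Write $A_x$ for the stabiliser of $x\in X$.*

*(a) The components of $Y_u$ are orbits of $C(u)^\circ$, and all have the same dimension.*

*(b) Each $A_x$ is a subquotient of $\pi_0(T^w)$.*

*(c) If $Fx=x$, then $x$ contains an $F$-fixed point, and $F$ acts on $A_x$ by $a\mapsto a^q$.*

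*Proof.* The $C(u)$-orbits on $Y_u$ correspond to the $B$-classes of elements $g\in\mathcal O\cap BwB$. The corresponding stabilisers are conjugate to $C_B(g)$.

Let $LV\supseteq B$ and $LV^-$ be opposite parabolic subgroups, with unipotent radicals $V$ and $V^-$. Choose a cocharacter $\lambda$ of $S$ that contracts $V$ to $1$ as $t\to0$.

*Reduction to $L$* (compare [BMRT, Theorem 3.3]). Let $g\in\mathcal O\cap BwB$, and put
$$g_0=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\in\overline{\mathcal O}\cap B_LwB_L .$$
By (∗), $g_0\in\mathcal O$. The conjugates of $g_0$ by the open set $VLV^-$ form a $\lambda$-stable open neighbourhood of $g_0$ in $\mathcal O$. This neighbourhood must contain $g$. Hence $v^{-1}gv\in LV^-$ for some $v\in V$. Since also $v^{-1}gv\in g_0V$, we get $v^{-1}gv=g_0$. So we may assume $g\in B_LwB_L$.

*Stabilisers.* Now $C_B(g)=C_V(g)\rtimes C_{B_L}(g)$. The first factor is connected, because $\lambda$ contracts it. The second contains $S=(T^w)^\circ$ and embeds in $T^w$ by Lemma 2. Thus the projection $B\to T$ induces an injection
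$$\pi_0C_B(g)\hookrightarrow\pi_0(T^w). \tag{3}$$
Conjugation by $V$ does not affect this projection, so (3) holds for all $g\in\mathcal O\cap BwB$.

*Finitely many orbits.* We have just seen that $\dim C_{B_L}(g)=\dim S$ for all $g\in\mathcal O\cap B_LwB_L$. By Lemmas 1 and 2, every $C_L(g)$-orbit on $Y_g^L$ has dimension $\ell(w)=\dim Y_g^L$. So these orbits are finite in number. As $L$ has finitely many unipotent classes, $\mathcal O\cap BwB$ is a finite union of $B$-classes.

*Equal dimensions.* By Lemma 1, the number $\delta=\frac12(\dim C(g)-\dim C_L(g))$ does not depend on $g\in\mathcal O\cap L$. The standard inequality [L4, 1.2(a)] states that
$$\dim(\mathcal O\cap gV)\leq\tfrac12\bigl(\dim\mathcal O-\dim L/C_L(g)\bigr)=\dim V-\delta .$$
The $V$-class of $g$ lies in $\mathcal O\cap gV$, so $\dim C_V(g)\geq\delta$. Likewise $\dim C_{V^-}(g)\geq\delta$. Both are equalities, because $C_V(g)\times C_L(g)\times C_{V^-}(g)$ injects into $C(g)$. Hence $\dim C_B(g)=\delta+\dim S$ is constant.

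So $C(u)^\circ$ has finitely many orbits on $Y_u$, all of the same dimension. They are therefore closed, which proves (a).

The group $A_x$ is the image in $A$ of the stabiliser of any point of $x$, so (3) gives (b).

If $Fx=x$, Lang's theorem gives a point $hB\in x$ with $h\in G^F$. For $g=h^{-1}uh$, the map (3) commutes with $F$. Since $F(t)=t^q$ on $T$, this gives (c). ∎

## 4. The mean square

**Lemma 4.** *For every $u\in\mathcal O^F$, the map $F$ preserves each $A(u)$-orbit on $X\times X$.*

*Proof.* The assertion is unaffected by twisting, so we may assume that $F$ acts trivially on $A=A(u)$. Since $|\theta_\chi(n)|=1$, formula (2) and orthogonality of characters give
$$\frac1{|A|}\sum_{a\in A}N_n(a)^2=\sum_\chi|f_\chi(q^{n/2})|^2=Q(q^{n/2}),$$
where $Q$ is a polynomial independent of $n$.

Let $d=\dim Y_u$. The Lang–Weil estimate gives
$$N_n(a)=q^{nd}\bigl(|X^{aF^n}|+o(1)\bigr)\qquad(n\to\infty).$$
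The error term is uniform in the twist, since all twists of $Y_u$ have the same Betti numbers. Hence
$$q^{-2nd}Q(q^{n/2})=c_n+o(1),\qquad\text{where}\quad c_n=\frac1{|A|}\sum_{a\in A}|(X\times X)^{aF^n}| .$$
By Burnside's counting argument, $c_n$ is the number of $F^n$-stable $A$-orbits on $X\times X$.

The left side is a Laurent polynomial in $q^{n/2}$. It is bounded as $n\to\infty$, so it converges. Thus the periodic sequence $c_n$ converges, and so it is constant. Some power of $F$ acts trivially on $X$. Therefore $c_1$ is the total number of orbits. ∎

## 5. Proof of Theorem 1

**Proposition 5.** *Suppose that $A=A(u)$ acts freely on $X$. Then exactly one $G^F$-class in $\mathcal O^F$ meets $B^FwB^F$. This class is good, and for $u$ in it $F$ acts trivially on $X$.*

*Proof.* By (∗), $X$ is nonempty. Choose $x\in X$. Lemma 4, applied to $(x,x)$, gives $Fx\in Ax$. After twisting $u$, we may assume $Fx=x$.

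For $y\in X$, Lemma 4 gives $(x,Fy)=(ax,ay)$ for some $a\in A$. Freeness forces $a=1$. So $F$ acts trivially on $X$. For any $a\in A$ we then have $F(a)x=F(ax)=ax$, whence $F(a)=a$. Also $Y_u^F\neq\varnothing$ by Lemma 3(c). Thus $u$ is good.

If $a\neq1$, then $aF$ fixes no element of $X$. The components are disjoint by Lemma 3(a), so $Y_{u_a}^F=\varnothing$. ∎

By Lemma 3(b), the proposition applies whenever $T^w$ is connected.

**When $T^w$ is connected.** Let $\Lambda$ be the $E_8$ lattice and $\Lambda_J$ the root lattice of $J$. The torsion subgroup of $\Lambda/(1-w)\Lambda$ is $\Lambda_J/(1-w)\Lambda$. Since $\Lambda$ is unimodular, its orthogonal projection to $\mathbb Q\Lambda_J$ is the weight lattice of $J$. So this torsion subgroup has order
$$e(w)=\frac{\det(1-w\mid\mathbb Q\Lambda_J)}{\det(\text{Cartan matrix of }J)} .$$
The order of $\pi_0(T^w)$ is the part of $e(w)$ prime to $p$.

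The numerator can be read from the Carter name of $w$. A factor $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$ contributes $n+1$, $4$, $3$, $2$ or $1$ respectively, with or without a label $(a_i)$ [Ca, Table 3]. These are the Cartan determinants. So $e(w)=1$ whenever the name of $w$, with labels $(a_i)$ removed, is the type of $J$.

By Lemma 1, the class of $w$ has the fewest nodes in its Carter diagram among the classes mapping to $\mathcal O$. It is the last entry in the relevant bracket of Lusztig's table [L3, 2.6]. (Where a name occurs twice, the doubly primed class is the Coxeter class of a parabolic subgroup.) The only last entries not covered by the preceding paragraph are these.

| $p$ | $\mathcal O$ | class of $w$ | type of $J$ | $e(w)$ |
|---|---|---|---|---|
| any | $E_7(a_1)+A_1$ | $D_8$ | $E_8$ | 4 |
| any | $D_6(a_1)+A_1$ | $A_7'$ | $E_7$ | 4 |
| any | $D_8(a_3)$ | $A_8$ | $E_8$ | 9 |
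| 3 | $A_7$ | $D_8(a_3)$ | $E_8$ | 4 |
| 2 | $A_3+A_2$ | $(2A_3)'$ | $D_6$ | 4 |
| 2 | $D_4+A_2$ | $D_4+A_3$ | $D_7$ | 4 |
| 2 | $D_5+A_2$ | $A_7+A_1$ | $E_8$ | 16 |
| 2 | $D_7(a_1)$ | $D_8(a_2)$ | $E_8$ | 4 |

If $e(w)$ is a power of $p$, then $T^w$ is connected. This covers the last four rows, the first two rows when $p=2$, and the third row when $p=3$. In the fourth row $A=1$ by (C), so Proposition 5 applies again. Only one case of Theorem 1 remains.

**The class $D_8(a_3)$ with $q\equiv1\pmod3$.** Here $A\cong\mathfrak S_3$. Its centre is trivial, so exactly one $G^F$-class in $\mathcal O^F$ has trivial $F$-action on $A(u)$. It suffices to find a good element.

By Proposition 5, we may assume that some $A_x$ is nontrivial. By Lemma 3(b), $A_x$ is then the subgroup $K$ of order $3$. Using Lemma 4, twist so that $Fx=x$. By Lemma 3(c), $F$ acts on $K$ by $q$-th powers, hence trivially. So $F$ acts on $\mathfrak S_3$ as conjugation by some $k\in K$. Then $k^{-1}F$ acts trivially on $A$ and still fixes $x$. By Lemma 3(c), $u_{k^{-1}}$ is good.

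This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Let $u$ be good. It is then good for every power of $F$. We first treat suitable large fields, and then descend using the polynomials $f_\chi$.

**Step 1: $\theta_\chi(n)=1$ for infinitely many $n$.** Let $\mathcal K_i$, $i\in I$, be the unipotent character sheaves, and let $s_i=\dim\operatorname{supp}\mathcal K_i$. We quote Lusztig's formula for principal series characters [L5, 13.10, 14.14, 23.1], which holds for all $p$ by [L7].

> There are $n_0\geq1$ and isomorphisms $(F^{n_0})^*\mathcal K_i\cong\mathcal K_i$ with the following property. For each multiple $n$ of $n_0$, the characteristic functions $\kappa_i^{(n)}$ of the iterated isomorphisms satisfy
> $$\rho_\phi=\sum_i\{i_\phi,i\}(-1)^{s_i}\kappa_i^{(n)}\quad\text{on }G^{F^n}.$$

Lusztig's formula contains scalars $\xi_{\mathcal K_i}$, which we have absorbed into the isomorphisms. They are normalised eigenvalues of Frobenius, so making them $1$ for $F^{n_0}$ makes them $1$ for all its powers.

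Compare this formula with (1). Each $R_i^{(n)}$ is proportional to $\kappa_i^{(n)}$, and these functions are linearly independent. Moreover $\{i_\phi,i\}\neq0$ when $\phi$ is the special character in the family of $i$. Hence $R_i^{(n)}=(-1)^{s_i}\kappa_i^{(n)}$.

Let $i$ correspond to $(\mathcal O,\chi)$, with cuspidal datum on a unipotent class $\mathcal O_0$ of a Levi subgroup $M$. By [L4, 6.5], $\mathcal K_i|_{\mathcal O}$ is the local system $\chi$ in degree $-\dim\mathcal O-\dim Z(M)$. This degree has the same parity as
$$s_i=\dim G-\dim M+\dim\mathcal O_0+\dim Z(M).$$
So $R_i^{(n)}(u)$ is the trace of $F^n$ on the stalk of that local system at $u$. As $F$ acts trivially on $A$, Schur's lemma shows that $F^{n_0}$ acts on this stalk by a scalar. Therefore $\theta_\chi(jn_0)=\theta_\chi(n_0)^j$. Since $\theta_\chi(n_0)$ is a root of unity, this equals $1$ for infinitely many $j$.

**Step 2: $A$ acts freely on $X$.** By Proposition 5, $N_n(a)=0$ for $a\neq1$, while $N_n(1)>0$. So $N_n$ is a positive multiple of the regular character of $A$. By (2),
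$$f_\chi(q^{n/2})\,\theta_\chi(n)=\chi(1)\,f_1(q^{n/2})>0\qquad\text{for all }n\geq1. \tag{4}$$
Step 1 now gives the polynomial identity $f_\chi=\chi(1)f_1$. Taking $n=1$ in (4) gives $\theta_\chi=1$.

**Step 3: $\mathcal O=D_8(a_3)$ and $q\equiv1\pmod3$.** Let $\varepsilon$ and $r$ be the sign and reflection characters of $A\cong\mathfrak S_3$. All stabilisers of points of $X$ lie in $K$, and $F$ fixes some $x\in X$. Lemma 4, applied to $(x,y)$, gives $F^ny\in Ky$ for all $y\in X$ and all $n$. Hence $N_n(a)=0$ for $a\notin K$. So (4) holds for $\chi=\varepsilon$, and $\theta_\varepsilon=1$ as in Step 2.

All three characters of $A$ occur in the ordinary Springer correspondence [Sp]. For such a character, $\theta_\chi$ is the scalar by which $F$ acts on the $\chi$-isotypic part of the permutation module on the components of the Springer fibre of $u$ (see [BS, Ge]). Since $\theta_1=1$, the map $F$ preserves each $A$-orbit of these components.

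Choose an orbit whose permutation character contains $r$. That character is $1+r$ or $1+\varepsilon+2r$. The number of fixed points of $F$ on the orbit is therefore $1+2\theta_r$ or $2+4\theta_r$. This is a nonnegative integer and $\theta_r$ is a root of unity, so $\theta_r=1$. ∎
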